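# No deterministic Wolfe line search globalizes L-BFGS for nonconvex unconstrained optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the classical L-BFGS method can converge to a nonstationary point of a smooth function, and that a careful choice of Wolfe–Powell steps cannot prevent this. For every memory size $m\ge2$ and every deterministic line search that returns such steps, we construct a $C^\infty$ objective on which the iterates converge while the gradients stay bounded away from zero. The line search may use all function values and gradients on the current and all earlier search rays. The objective has a Lipschitz gradient, bounded level sets and a single stationary point. It satisfies the Polyak–Łojasiewicz inequality and is strictly convex along every search ray. The result also holds for exact line searches, Goldstein line searches and Armijo backtracking. The condition $m\ge 2$ is sharp: for $m\le1$, the limit of a convergent sequence of Wolfe–Powell iterates is stationary.

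**Keywords.** L-BFGS, nonconvex optimization, global convergence, line search, counterexample, cautious updates

**Mathematics Subject Classification (2020).** 65K05, 90C26, 90C30, 90C53

## 1 Introduction

L-BFGS [N80, LN89] is routinely applied to nonconvex problems, although its convergence theory assumes convexity. Mannel [M24] names global convergence in the nonconvex case as a fundamental open question. He proves it for a variant that safeguards the stored pairs and the seed matrix. For small safeguarding parameters, this variant coincided with the classical method in all his experiments.

It is therefore natural to ask whether the operator has to be safeguarded at all, or whether a good line search suffices. The Polak–Ribière method, for instance, can fail with exact line searches [P84], but converges with a line search that inspects the gradient at trial points [GL97].

Counterexamples for BFGS-type methods on smooth functions are due to Powell [P84], Dai [D02, D13] and Mascarenhas [Ma04, Ma14]. The strongest result that we know for L-BFGS is due to Diao [Di26]. For any Wolfe–Powell constants he gives a smooth planar function on which L-BFGS, stepping to the first local minimizer on each ray, escapes to infinity with gradients of norm one. These examples leave two issues open.

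- They are built on steps at which the directional derivative vanishes exactly. They do not rule out that another way of selecting Wolfe–Powell steps always succeeds.
- Their iterates do not converge. For full BFGS with exact line searches this is unavoidable, since limits are stationary by results of Pu and Yu [PY90] and Dixon [Dx72]. The known examples of convergence to a nonstationary point use objectives that are not continuously differentiable [T77, AO21, X26].

This paper settles both issues for L-BFGS with $m\ge2$ and deterministic line searches. We prove the following.

1) For every $m\ge2$ and every deterministic Wolfe–Powell line search, there is a $C^\infty$ function of $3m$ variables on which L-BFGS converges to a nonstationary point, cf. Theorem 4.6. Exact, Goldstein and backtracking line searches are covered as well.

2) This function is a strongly convex quadratic outside a compact set. It has only one stationary point and satisfies the Polyak–Łojasiewicz inequality. In particular, the safeguarded method of [M24] minimizes it from every starting point.

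3) There is no iteration bound in terms of the usual problem constants, even for real-analytic objectives, cf. Corollary 4.7.

4) With Wolfe–Powell steps, convergence to a nonstationary point is impossible if $m\le1$ or if the search directions are bounded, cf. Theorem 5.1.

The failure in 1) is caused by the interplay of the rescaled seed matrix with at least two stored pairs. As in [P84, D02, Ma04], we first prescribe iterates and gradients and then interpolate them. Convexity along the search lines also appears in [D13, Ma14], and a cone condition keeps the steps apart in [Di26]. Since our line search is arbitrary, the iterates cannot be fixed in advance. We generate them adaptively, in the manner of a resisting oracle [NY83].

### 1.1 Organization and notation

Section 2 recalls L-BFGS and specifies the line searches. Section 3 describes the construction and Section 4 analyzes it. Section 5 contains the positive results, and Section 6 concludes.

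*Notation.* The scalar product of the real Hilbert space $\mathcal X$ is written $v^Tw$. We denote the smallest singular value of a matrix by $\sigma_{\min}$. The symbol $[P]$ equals $1$ if the statement $P$ is true and $0$ otherwise. For positive quantities, $a\lesssim b$ means $a=O(b)$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

## 2 The classical L-BFGS method

### 2.1 The L-BFGS operator $H_k$

Let $g_k=\nabla f(x_k)$. L-BFGS with memory size $m$ sets
$$d_k=-H_kg_k,\qquad s_k=\alpha_kd_k,\qquad x_{k+1}=x_k+s_k,\qquad y_k=g_{k+1}-g_k .$$
The operator $H_k$ is obtained from $\gamma_kI$ by applying the updates
$$H\mapsto V_j^THV_j+\frac{s_js_j^T}{y_j^Ts_j},\qquad V_j=I-\frac{y_js_j^T}{y_j^Ts_j},$$
for $j\in\mathcal I_k:=\{\max\{0,k-m\},\dots,k-1\}$ in increasing order. We use the standard scaling $\gamma_0=1$ and $\gamma_{k+1}=y_k^Ts_k/\|y_k\|^2$. All runs in this paper satisfy $y_k^Ts_k>0$, so no update is skipped.

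It is convenient to normalize. Let
$$h_k:=g_k^TH_kg_k,\quad p_k:=\frac{d_k}{h_k},\quad \tau_k:=y_k^Tp_k,\quad u_k:=\frac{y_k}{\tau_k},\quad w_k:=\frac{\alpha_kh_k}{\tau_k}.$$
For $j\le i$ we call $C_{ij}:=u_i^Tp_j$ a *coupling*. We have
$$g_k^Tp_k=-1,\qquad C_{kk}=1,\qquad g_{k+1}=g_k+\tau_ku_k,\qquad \gamma_{k+1}=\frac{w_k}{\|u_k\|^2}.\tag{2.1}$$

The next lemma rewrites the two-loop recursion with triangular systems, in the spirit of [BNS94].

**Lemma 2.1.** *Let $\mathcal I_k\neq\emptyset$, let $k_0=\min\mathcal I_k$, and let all indices range over $\mathcal I_k$. Define $b_j$, $a_j$ and $r=r_k$ by*
$$\sum_{i\ge j}C_{ij}b_i=1,\qquad a_j=\tau_j-b_j,\qquad r=g_{k_0}+\sum_jb_ju_j,$$
*and set*
$$\hat c_j=\gamma_ku_j^Tr-w_ja_j,\qquad c_j=\hat c_j-\sum_{i<j}C_{ji}c_i.$$
*Then*
$$d_k=-\gamma_kr+\sum_jc_jp_j,\qquad h_k=\gamma_k\|r\|^2+\sum_jw_ja_j^2.\tag{2.2}$$

*Proof.* The update reads $H^{(j+1)}=V_j^TH^{(j)}V_j+w_jp_jp_j^T$ with $V_j=I-u_jp_j^T$. Put $r^{(k)}=g_k$, $\tilde a_j=p_j^Tr^{(j+1)}$ and $r^{(j)}=r^{(j+1)}-\tilde a_ju_j$. Then $p_j^Tg_k=\sum_{i\ge j}C_{ij}\tilde a_i$. By (2.1) we also have
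$$p_j^Tg_k=-1+\sum_{i\ge j}C_{ij}\tau_i .\tag{2.3}$$
Hence $\tilde a_j=a_j$ and $r^{(k_0)}=r$. Now (2.2) follows by induction from
$$H^{(j+1)}r^{(j+1)}=H^{(j)}r^{(j)}+\bigl(w_ja_j-u_j^TH^{(j)}r^{(j)}\bigr)p_j$$
and $(r^{(j+1)})^TH^{(j+1)}r^{(j+1)}=(r^{(j)})^TH^{(j)}r^{(j)}+w_ja_j^2$. ∎

### 2.2 Choice of the step size $\alpha_k$

Let $\mathcal R_k:=\{x_k+\alpha d_k:\alpha\ge0\}$ and $\varphi_k(\alpha):=f(x_k+\alpha d_k)$. For constants $0<\sigma<\eta<1$, the Armijo condition and the curvature condition are
$$\varphi_k(\alpha_k)\le\varphi_k(0)+\sigma\alpha_k\varphi_k'(0),\tag{2.4}$$
$$\varphi_k'(\alpha_k)\ge\eta\varphi_k'(0).\tag{2.5}$$

**Definition 2.2.** A *deterministic line search* is any map that determines $\alpha_k>0$ from $x_j$, $d_j$ and the restrictions of $f$ and $\nabla f$ to $\mathcal R_j$, $j\le k$. It is *standard* if one of the following properties holds in all iterations on all smooth coercive objectives.

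- *Wolfe–Powell:* $\alpha_k$ satisfies (2.4) and (2.5). This includes the strong Wolfe–Powell conditions.
- *Goldstein:* $\alpha_k$ satisfies (2.4) and $\varphi_k(\alpha_k)\ge\varphi_k(0)+\eta\alpha_k\varphi_k'(0)$.
- *Backtracking:* $\alpha_k$ is the first trial step that satisfies (2.4). The trial steps start at $1$ and are reduced by factors that are at least some fixed $\omega\in(0,1)$.
- *Exact:* $\alpha_k$ is a local minimizer of $\varphi_k$.

No continuity or computability is required. For example, the line search may compute the next L-BFGS direction for every Wolfe–Powell step and then select the step with the best angle.

## 3 The construction

Throughout Sections 3 and 4 we let $m\ge2$ and $M:=m-1$. Until the proof of Theorem 4.6 we work in $\mathbb R^{3m-1}$ with orthonormal basis $e_0,e_1,\dots$

### 3.1 A game against the line search

For a parameter $\bar a\in(1,2]$ let
$$\psi(t):=-t+\bar a^2\log\cosh(t/\bar a),\qquad \tau(t):=1+\psi'(t),\qquad \rho(t):=1-\tau(t).$$
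Then $\psi(0)=0$, $\psi'(0)=-1$ and $0<\psi''\le1$. All derivatives of $\psi$ of positive order are bounded, and $\psi$ has a minimizer $t^+\ge1$. Fix $t^-\in(0,1)$ and let $J:=[t^-,t^+]$. On $J$ we have $\tau(t)\le t$ and $0\le\rho(t)\le\rho(t^-)<1$.

We consider the following game. At the beginning of round $k$, the points $x_0,\dots,x_k$ and the vectors $g_0,\dots,g_k$ are known, so L-BFGS determines $p_k$. We choose a number $\delta_k>0$ and a smooth curve $u_k:\mathbb R\to\mathbb R^{3m-1}$ with $u_k(t)^Tp_k=1$ for all $t$. An opponent then chooses $t_k\in J$, and we set
$$z_k:=\delta_kp_k,\qquad x_{k+1}:=x_k+t_kz_k,\qquad g_{k+1}:=g_k+\tau(t_k)u_k(t_k).$$
In the notation of Section 2 this means $\tau_k=\tau(t_k)$, $u_k=u_k(t_k)$ and $w_k=\delta_kt_k/\tau_k$. Thus $\delta_k\le w_k\lesssim\delta_k$. We write $\rho_k:=\rho(t_k)$.

For $k\ge m-1$ let $P_k$ be the matrix with columns $p_{k-m+1},\dots,p_k$. For $k\ge0$ let $\ell_k$ be the vector in the span of the $z_j$ with $\max\{0,k-m+1\}\le j\le k$ that satisfies $\ell_k^Tz_j=[j=k]$ for these $j$. We will show that these $z_j$ are linearly independent.

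### 3.2 The strategy

Fix $q\in(0,1)$ with $q^2>\rho(t^-)$. Unless stated otherwise, implied constants depend only on $m,\bar a,t^-,q$. The strategy has a small parameter $\bar\varepsilon$, a large parameter $K$ and a small parameter $\kappa$. They are chosen in this order.

**Opening.** Let $x_0=0$ and $g_0=-\kappa e_0$. In the rounds $k=0,\dots,m-2$ we take
$$\delta_k=h_k,\qquad u_k=\frac{e_k}{e_k^Tp_k}-\kappa K_ke_{k+1}.$$
The constants $K_k>0$ are fixed in Lemma 4.2, independently of the three parameters.

**Cycles.** For $\nu\ge1$, cycle $\nu$ consists of the rounds $\nu m-1+i$, $0\le i\le M$. When discussing one cycle, we label its rounds by $i$ and mark the rounds and quantities of the next cycle by a prime. To cycle $\nu$ we assign
$$\varepsilon:=\bar\varepsilon\,q^{\nu/(60m^2)},\qquad \iota:=\varepsilon^{20m^2},\qquad \beta_j:=\varepsilon^{5m(m-j)}\ \ (0\le j<M),\qquad \lambda:=\frac{\nu^2}{(\nu+1)^2}.$$
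Note that $\varepsilon'\asymp\varepsilon$ and $(\iota')^3=q\iota^3$.

**The numbers $\delta_i$.** In cycle 1, $\delta_0$ is $h_{m-1}$. In every cycle we put
$$\delta_i=\varepsilon^{2m+i}\delta_0\quad(1\le i\le M),\qquad \delta_0'=\lambda\theta_0\delta_0 .\tag{3.1}$$
Here $\theta_0:=q^2$ if $\nu=1$. If $\nu\ge2$, then $\theta_0:=h/c_0$, where $h$ and $c_0$ are the quantities of Lemma 2.1 in round $0'$. We abbreviate $\theta_i:=\delta_i'/(\lambda\delta_i)$, so that $\theta_i\le\theta_0$ and $\theta_i\asymp\theta_0$.

**The main part $v_i$ of $u_i$.** We take $v_0=e_m$ in cycle 1 and $v_0=0$ in all later cycles. Let $g$ be the gradient at the beginning of round 1 of the cycle. For $1\le j<M$ we set
$$v_j:=\beta_jn_j-2\beta_j^2\frac{g}{\|g\|^2}.\tag{3.2}$$
Here $n_j$ is a unit vector orthogonal to $g$, to the columns of the current matrix $P_k$, to $v_1,\dots,v_{j-1}$, and to the vectors $v_1,\dots,v_M$ of the preceding cycle if there is one. These are at most $3m-3$ conditions. Finally,
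$$v_M:=-\zeta G,\qquad G:=g+\sum_{1\le j<M}v_j,\qquad \zeta:=\frac{w_M}{w_M+\varepsilon^{2m}w_0+\sum_{j=1}^Mw_j\rho_j}.\tag{3.3}$$
By (3.1) we have $\zeta\asymp\varepsilon^{m-1}$.

**The couplings.** In round $k$ we let $u_k$ be the unique vector in $v_k+\operatorname{range}P_k$ with $C_{kk}=1$ and with the following couplings $C_{kj}$, $k-m<j<k$. All couplings that are not listed are zero.

In cycle 1 we take $C_{k,k-m+1}=-K$.

In a cycle $\nu\ge2$ we define $A>\rho_0$ by $A(A-\rho_0)=\varepsilon^{2m}+\varepsilon^{5m}$ and take
$$C_{j0}=\frac{w_j\rho_j}{w_0A}-\beta_j^2\quad(1\le j<M),\qquad C_{M0}=\rho_0-A-\sum_{1\le j<M}C_{j0}.\tag{3.4}$$
We have $\varepsilon^m\le A\le\rho_0+2\varepsilon^m<1$, so these couplings are $O(\varepsilon^m)$.

Between any cycle and its successor we take
$$C_{j'l}=\Bigl(1-\frac1\zeta\Bigr)C_{j'0'}\,[l=M]-\theta_l\,[l=j+1]\qquad(0\le j<l\le M).\tag{3.5}$$

**Dependence on $t$.** While round $j$ is being played, $w_j$ and $\rho_j$ in (3.3) and (3.4) stand for $\delta_j\tilde t/\tau(\tilde t)$ and $\rho(\tilde t)$. Here $t\mapsto\tilde t\in[t^-/2,2t^+]$ is a fixed smooth function with compactly supported derivative that is the identity on $J$. This defines the curve $u_k(t)$.

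### 3.3 How the strategy works

The gradient hardly changes after round $m-1$, whereas the directions $p_k$ grow geometrically. Since $g_k^Tp_k=-1$, they become orthogonal to the gradient. Long directions also allow us to produce any prescribed couplings by a negligible change of the gradient.

In each round the new direction nearly repeats the oldest stored one. In round $0'$ this happens because the oldest pair has by far the largest weight $w_0$. In the other rounds, (3.5) makes the first loop of the two-loop recursion cancel the gradient against $v_M$. The remainder is essentially a small multiple of the oldest $v_i$, and the large seed $\gamma_kI$ turns it into a longer copy of $p_i$.

## 4 Convergence analysis

### 4.1 Well-definedness

We first show that $u_k$ is close to $v_k$ if the directions are long.

**Lemma 4.1.** *Consider the rounds $j\le k$ of the cycle that contains $k$, and suppose that $\|g\|\asymp1$ once $g$ is defined. Let $\sigma_{\min}(P_j)\ge S>0$ in these rounds. Let $B\ge1$ bound the moduli of their prescribed couplings and, except possibly in the first of them, the numbers $\gamma_j\|r_j\|/h_j$. Then $\|u_k-v_k\|=O(B/S)$.*

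*Proof.* Let $\Pi_k$ be the orthogonal projector onto $\operatorname{range}P_k$. Then
$$u_k-v_k=P_k(P_k^TP_k)^{-1}(C_{kj})_j-\Pi_kv_k .\tag{4.1}$$
The first term is $O(B/S)$. The second vanishes unless $k$ is round $M$ of its cycle. In that case
$$G=g_k+\sum_{1\le j<M}\rho_jv_j+O(B/S).$$
By (2.3) we have $P_k^Tg_k=O(B)$, hence $\Pi_kg_k=O(B/S)$. By (2.2), a unit vector in $\operatorname{range}P_j$ has distance at most $B/S$ from $\operatorname{range}P_{j-1}$. Therefore $\|\Pi_jv\|\le\|\Pi_{j-1}v\|+B\|v\|/S$ for every $v$. Each $v_j$ with $1\le j<M$ had zero projection when it was chosen, so $\Pi_kG=O(B/S)$. ∎

The opening and the first cycle produce long directions.

**Lemma 4.2.** *For suitable $K_0,\dots,K_{m-2}$, small $\bar\varepsilon$, large $K$ and all sufficiently small $\kappa$, the rounds $k\le2m-2$ are well-defined and have nonzero gradients. There is $c>0$, independent of $\kappa$ and of the opponent, such that*

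1. *$\sigma_{\min}(P_k)\ge c/\kappa$ for $m-1\le k\le2m-1$;*
2. *$\ell_j^Tp_k\ge c\|\ell_j\|/\kappa$ and $h_k\ge\delta_k$ for $0\le j\le k\le2m-1$;*
3. *$\|u_k-v_k\|\le\kappa/c$ in cycle 1, and $\|g_m-\tau_{m-1}e_m\|\le\kappa/c$.*

*Proof.* **Part 1: The opening.** Here $g_k,u_k$ are proportional to $\kappa$, $p_k$ is proportional to $1/\kappa$, and $h_k,\delta_k,w_k$ are proportional to $\kappa^2$. So let $\kappa=1$.

We claim that for $k\le m-1$ the vector $p_k$ is a combination of $e_0,\dots,e_k$ with positive coefficients. This holds for $p_0=e_0$. If it holds up to $k\le m-2$, then all couplings between distinct pairs vanish, and $r_{k+1}=g_0+\sum_{j\le k}u_j$. Thus $e_{k+1}^Td_{k+1}=\gamma_{k+1}K_k>0$. As $K_k\to\infty$, we have $\gamma_{k+1}r_{k+1}\to0$ and $\gamma_{k+1}u_k^Tr_{k+1}\to w_k$. Consequently,
$$d_{k+1}\to w_kp_k+\sum_{j\le k}w_j\rho_jp_j$$
uniformly in $(t_0,\dots,t_k)\in J^{k+1}$. This proves the claim for large $K_k$.

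By compactness the coefficients are uniformly bounded above and away from zero. Moreover, $e_k^Tg_k\neq0$ and $\ell_k$ is a positive multiple of $e_k$ for $k\le m-1$. This gives 1) and 2) for $k\le m-1$.

**Part 2: Cycle 1.** In this part implied constants may depend on $\bar\varepsilon$, but not on $K$ or $\kappa$. Let $m-1\le k\le2m-2$ and suppose that the earlier rounds have been treated. Lemma 4.1 gives 3) up to round $k$. For small $\kappa$, all weights $w_j$ and the factor $\gamma_{k+1}$ are therefore $\asymp\kappa^2$.

Let $o=k-m+1$. The only nonzero coupling between distinct pairs in $\mathcal I_{k+1}$ is $C_{ko}=-K$. Lemma 2.1 gives $a_o=-\rho_o-K$ and $r=Ku_o+O(1)$. With $W:=w_o+\gamma_{k+1}\|u_o\|^2\asymp\kappa^2$ it follows that
$$c_o=W(K+O(1)),\qquad c_k=W(K^2+O(K)),\qquad h_{k+1}=W(K^2+O(K)).$$
The other $c_j$ and $\gamma_{k+1}r$ are $O(KW)$. For large $K$ we obtain $h_{k+1}\ge\delta_{k+1}$, $\gamma_{k+1}\|r\|/h_{k+1}=O(1)$ and
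$$p_{k+1}=p_k+\sum_{j\in\mathcal I_{k+1}}O(1/K)\,p_j+O(1),\tag{4.2}$$
where the coefficient of $p_o$ is $\asymp1/K$. This proves 1) for $k+1$, with a smaller $c$ that depends on $K$.

To finish 2), fix $j$ and let $k_1=\max\{j,m-1\}$. Then $\ell_j^Tp_{k_1}\ge c\|\ell_j\|/\kappa$, and $\ell_j^Tp_{k_1}\gtrsim|\ell_j^Tp_i|$ for $k_1-m<i\le k_1$. For $j<m$ this follows from Part 1, and for $j\ge m$ from 1) and the definition of $\ell_j$. We apply (4.2) at most $m$ times. For large $K$ and small $\kappa$ this yields $\ell_j^Tp_k\ge\frac12\ell_j^Tp_{k_1}$ for $k_1\le k\le2m-1$. ∎

### 4.2 Analysis of one round

We will maintain the bounds
$$\tau(t^-)/2\le\|g_j\|\le2,\qquad\|u_j-v_j\|\le\iota\qquad(j\ge m),\tag{4.3}$$
where $\iota$ belongs to the cycle of round $j$. The following lemma is the core of the proof.

**Lemma 4.3.** *Let $\bar\varepsilon$ be sufficiently small and let $k\ge2m$. Let $\varepsilon,\iota,\lambda,\theta_0$ belong to the cycle of round $k-m$. Suppose that (4.3) holds for $j<k$. Unless $k$ is round $0'$, suppose also that*
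$$\varepsilon^m/2\le\theta_0\le q^2.\tag{4.4}$$
*Then (4.4) holds in either case, and the quantities of Lemma 2.1 satisfy*

1. *$c_j\ge\iota\gamma_k\|r\|$ for all $j\in\mathcal I_k$, and $c_{k-m}\ge h_k/q$;*
2. *$z_k=\lambda z_{k-m}+\sum_{j\in\mathcal I_k}O(\varepsilon)z_j-\delta_k\gamma_kr/h_k$, and $\gamma_k\|r\|/h_k\le1/\iota$;*
3. *$h_k/\delta_k\ge\rho_{k-m}/2$.*

*Proof.* We write $\gamma=\gamma_k$ and $h=h_k$.

**Part 1: Scalar products.** Put $\pi_l:=\beta_l^2$ for $1\le l<M$ and $\pi_M:=\beta_M:=\zeta$. Let $1\le j<M$. From (3.2) we get $g^Tv_j=-2\beta_j^2$ and $\|v_j\|^2=\beta_j^2(1+O(\varepsilon))$. For $j<l<M$ we get $v_j^Tv_l=4\beta_j^2\beta_l^2/\|g\|^2$. Hence $G^Tv_j=-\beta_j^2(1+O(\varepsilon))$, and
$$v_j^Tv_l\asymp\beta_j^2\pi_l\qquad(j<l\le M).\tag{4.5}$$
Once round $0'$ has been played, we have $g'=g+\sum_{l=1}^M\tau_lv_l+O(\iota)$ and thus $(g')^Tv_l=O(\pi_l)$. As $n_j'\perp v_l$, this gives
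$$(v_j')^Tv_l=O(\beta_j^2\pi_l)\qquad(1\le l\le M).\tag{4.6}$$

**Part 2: Round $0'$.** The stored pairs are $0,\dots,M$. By (3.4) we have $a_j=-\rho_j$ for $j\ge1$ and $a_0=-A$. Therefore
$$r=(1-\zeta)G+O(\iota),\qquad\gamma\asymp w_M/\zeta^2\asymp\varepsilon^{m+1}\delta_0 .$$
The definition of $\zeta$ yields
$$\gamma u_M^Tr=-w_M\frac{1-\zeta}{\zeta}+O(\gamma\iota)=-\varepsilon^{2m}w_0-\sum_{j=1}^Mw_j\rho_j+O(\gamma\iota).$$
We insert this and (3.4) into Lemma 2.1. The terms $w_j\rho_j$, which come from the inexactness of the line search, cancel, and we are left with
$$\begin{aligned}
c_0&=w_0A+O(\gamma\iota),\\
c_j&=\beta_j^2w_0A+O(\gamma\beta_j^2)\asymp\beta_j^2A\delta_0\qquad(1\le j<M),\\
c_M&=w_0\Bigl(\varepsilon^{5m}-A\sum_{1\le j<M}\beta_j^2\Bigr)+O(\gamma\iota)\asymp\varepsilon^{5m}\delta_0 .
\end{aligned}$$
Furthermore, $w_0A^2\le h\le w_0A^2+O(\varepsilon^{m+1}\delta_0)$. Since $A\ge\varepsilon^m$, we obtain $A/2\le\theta_0=h/c_0\le A+O(\varepsilon)$. This implies (4.4), and 1) follows because $\|r\|\asymp1$.

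In $z_k=\delta_0'd_k/h$ the coefficient of $z_0$ equals $\lambda$. For $j\ge1$ the coefficient of $z_j$ is $\lambda c_j\delta_0/(c_0\delta_j)=O(\varepsilon^{5m-m-3m})$. Also $\gamma\|r\|/h\le1/\|r\|$. This proves 2). Finally, $h/\delta_0'=c_0/(\lambda\delta_0)\ge A/2$, which gives 3).

**Part 3: Round $i'$ with $1\le i\le M$.** The stored pairs are $i,\dots,M,0',\dots,(i-1)'$. The triangular system for $b$ gives $b_{j'}=1$ for $j\ge1$ and $\sum_{j<i}C_{j'0'}b_{j'}=1$. In particular, $b_{(i-1)'}=1$ also if $i=1$. By (3.5),
$$b_l=1+(1/\zeta-1)[l=M]+\theta_i[l=i]\qquad(i\le l\le M).$$
Thus $a_l\le0$ for these $l$. For all stored pairs, $w_j|a_j|$ and $w_ja_j^2$ are $O(\delta_0)$. Since $G+v_M/\zeta=0$, the gradient cancels in $r$:
$$r=\theta_iv_i+\sum_{1\le j<i}(v_j'-\rho_jv_j)+O(\iota/\zeta).\tag{4.7}$$
We have $\theta_i\gtrsim\varepsilon^m$ and $\beta_{i-1}\lesssim\varepsilon^{5m}\beta_i$, so the first term of (4.7) dominates. Each of the numbers $\theta_i\beta_i^2\pi_l$ and $\beta_l^2$, $1\le l\le M$, is $\gtrsim\varepsilon^{20m^2-19m}$. Terms of order $\iota/\zeta$ are negligible in comparison.

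Let $\Gamma:=\gamma\theta_i\|v_i\|^2$. From $\|u_{i-1}'\|\lesssim\beta_{i-1}$ and $\delta_{i-1}'\gtrsim\varepsilon^{4m}\delta_0$ we get
$$\gamma\gtrsim\varepsilon^{4m}\delta_0/\beta_{i-1}^2\ge\delta_0/\varepsilon,\qquad\delta_0\lesssim\varepsilon^{5m}\Gamma .\tag{4.8}$$
The pairs $i,\dots,M$ are not coupled with each other, so $c_l=\hat c_l$ for them. Using (4.5)–(4.8) we find
$$h=\theta_i\Gamma(1+O(\varepsilon)),\qquad c_i=\Gamma(1+O(\varepsilon)),\qquad\pi_l\Gamma\lesssim c_l\lesssim(\pi_l+\varepsilon^{5m})\Gamma\quad(i<l\le M).$$

Next, $\hat c_{0'}=-w_0'a_{0'}+O(\gamma\iota)=O(\varepsilon^{5m}\Gamma)$ and
$$c_{0'}=\hat c_{0'}+(1/\zeta-1)c_M+\theta_ic_i[i=1].$$
Hence $\Gamma\lesssim c_{0'}\lesssim\Gamma/\zeta$.

For $1\le j<i$, (3.5) gives
$$c_{j'}=\gamma(u_j')^Tr+w_j'\rho_j'-C_{j'0'}\hat c_{0'}+\theta_ic_i[j=i-1].$$
Here $(u_j')^Tr\asymp\beta_j^2$ by (4.5)–(4.7). Moreover,
$$a_{0'}=-\rho_0'+\sum_{1\le l<i}C_{l'0'}\ge-A',$$
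because $C_{l'0'}\ge-(\beta_l')^2$ and $A'-\rho_0'\ge(\varepsilon')^{2m}$. With (3.4) it follows that
$$w_j'\rho_j'-C_{j'0'}\hat c_{0'}\ge-O(\beta_j^2\delta_0+\gamma\iota).$$
By (4.8) we conclude that $\gamma\beta_j^2\lesssim c_{j'}\lesssim\theta_i\Gamma$.

All coefficients are therefore $\gtrsim\gamma\varepsilon^{20m^2-19m}$, and $c_i/h=(1+O(\varepsilon))/\theta_i\ge1/q$. This proves 1).

The coefficient of $z_i$ in $z_k$ is $\delta_i'c_i/(h\delta_i)=\lambda(1+O(\varepsilon))$. For 2) we must show $c_j/\Gamma\lesssim\varepsilon\delta_j/\delta_i$ for each other stored pair $j$. This follows from the table.

| pair | upper bound for $c_j/\Gamma$ | lower bound for $\varepsilon\delta_j/\delta_i$ |
|---|---|---|
| $l$ with $i<l<M$ | $\varepsilon^{5m}$ | $\varepsilon^m$ |
| $M$, if $i<M$ | $\varepsilon^{m-1}$ | $\varepsilon^{m-i}$ |
| $0'$ | $\varepsilon^{1-m}$ | $\varepsilon^{1-m-i}$ |
| $l'$ with $1\le l<i$ | $\theta_0$ | $\theta_0\,\varepsilon^{1+l-i}$ |

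Finally, $\gamma\|r\|/h\le1/\|r\|\le1/\iota$, and $h\gtrsim\varepsilon^{-4m}\delta_0$ gives 3). ∎

### 4.3 Analysis of the whole game

**Proposition 4.4.** *The parameters can be chosen such that the strategy is well-defined in all rounds and the following holds for every sequence $(t_k)\subset J$. The constants $C$, $C_s$ and $\bar q<1$ do not depend on this sequence.*

1. *$g_k\ne0$ for all $k$, and $\tau(t^-)/2\le\|g_k\|\le2$ for $k\ge m$.*
2. *$\delta_k+\sup_t\|u_k^{(s)}(t)\|\le C_s\bar q^{\,k}$ for every derivative order $s\ge0$.*
3. *$\|z_k\|\le C(k+1)^{-2}$ and $\|\ell_k\|\le C(k+1)^2$.*
4. *$\ell_j^Tz_k\ge0$ for all $j\le k$.*
5. *$h_k/\delta_k\ge\frac12\min\{1,\rho_0,\dots,\rho_{k-1}\}$.*

*Proof.* **Part 1: The directions remain long.** We prove (4.3) and $\sigma_{\min}(P_k)\ge\iota^{-3}$ by induction on $k\ge m$. For $k\le2m-2$ and small $\kappa$, both follow from Lemma 4.2.

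Let $k\ge2m-1$ and suppose that they hold before round $k$. Then $\|u_j\|=O(\varepsilon)$ for $m\le j<k$. The numbers $\varepsilon$ sum to $O(\bar\varepsilon)$, so the bound on $\|g_k\|$ holds.

Lemma 4.3 applies successively to the rounds $2m,\dots,k$. By (3.1) and (4.4), a round $j\le k$ in cycle $\nu$ satisfies
$$\nu^2\delta_j\le q^{2\nu-2}h_{m-1}.\tag{4.9}$$
Put $\xi_j:=\nu^2z_j$, and let $\Xi_j$ have the columns $\xi_{j-m+1},\dots,\xi_j$, ordered by their index modulo $m$. Part 2) of Lemma 4.3 says that
$$\Xi_j=\Xi_{j-1}\bigl(I+O(\varepsilon)\bigr)+O\bigl(q^{2\nu}h_{m-1}/\iota\bigr)\qquad(2m\le j\le k).$$
Since $\iota$ is proportional to $q^{\nu/3}$, the last terms sum to at most $h_{m-1}$ times a constant independent of $\kappa$. Lemma 4.2 gives $\sigma_{\min}(\Xi_{2m-1})\ge c'h_{m-1}/\kappa$ with $c'>0$ independent of $\kappa$. If $\kappa$ is below a threshold that does not depend on $k$, it follows that
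$$\sigma_{\min}(\Xi_k)\ge\frac{c'h_{m-1}}{4\kappa},$$
and that $\|\Xi_k\|$ is uniformly bounded. By (4.9) we get $\sigma_{\min}(P_k)\gtrsim c'q^{-2\nu}/\kappa$, which exceeds $\iota^{-3}$ for small $\kappa$. Lemma 4.1 with $B=1/\iota$ and $S=\iota^{-3}$ now gives $\|u_k-v_k\|=O(\iota^2)\le\iota$. This completes the induction.

We have proved 1) and 3), and 5) follows from Lemmas 4.2 and 4.3. By (4.1), the curve $u_k$ depends on $t$ only through $C_{j0}$ or $\zeta$, affinely and with bounded coefficients. Each derivative of these two functions is $O(\varepsilon)$, with a constant depending on its order. Together with (4.9) this gives 2).

**Part 2: Positivity.** Fix $j$ and write $\ell=\ell_j/\|\ell_j\|$. We show for $k\ge j$ that $\ell^Tp_k\ge0$. We also show that $\ell^Tp_k\ge\iota^{-2}$ if $k\ge m$ and $k\equiv j\pmod m$, where $\iota$ belongs to the cycle of $k$.

For $k\le2m-1$ this follows from Lemma 4.2. For $k=j\ge 2m$ it follows from $\sigma_{\min}(P_j)\ge\iota^{-3}$. Now let $k>j$ and $k\ge2m$, and let $\iota$ belong to the cycle of $k-m$. By induction and the definition of $\ell_j$, we have $\ell^Tp_i\ge0$ for all $i\in\mathcal I_k$. Let $i\in\mathcal I_k$ be congruent to $j$. Then $i\ge j$, and Lemma 4.3 gives
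$$h_k\,\ell^Tp_k\ge c_i\,\ell^Tp_i-\gamma_k\|r\|\ge c_i(1-\iota)\iota^{-2}>0.$$
If $k\equiv j$, then $i=k-m$ and $\ell^Tp_k\ge q^{-1}(1-\iota)\iota^{-2}\ge(\iota')^{-2}$. This proves 4). ∎

### 4.4 Interpolation

We now turn a play of the game into a smooth function. Its values and gradients on the whole ray $\mathcal R_k$ must be fixed before the opponent chooses $t_k$. Let $f_0:=0$ and $f_{k+1}:=f_k+\delta_k\psi(t_k)$.

**Lemma 4.5.** *There are functions $F_k\in C^\infty(\mathbb R^{3m-1})$, with $F_k$ depending only on $t_0,\dots,t_{k-1}$, that converge in $C^\infty_{\rm loc}$ to a function $F$ and have the following properties.*

1. *$F=F_k$ and $\nabla F=\nabla F_k$ on $\mathcal R_0\cup\dots\cup\mathcal R_k$.*
2. *$F(x_k+tz_k)=f_k+\delta_k\psi(t)$ for $t\ge0$.*
3. *$\nabla F(x_0)=g_0$, and $\nabla F(x_k+tz_k)=g_k+\tau(t)u_k(t)$ for $t\in J$.*
4. *On the intersection of $\mathcal R_k$ with any fixed ball, $\nabla F-g_k\to0$ uniformly as $k\to\infty$.*

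*Proof.* Let $T_k=T_k(x):=\ell_k^T(x-x_k)$ and
$$Q_k(x):=f_k+g_k^T(x-x_k)+\delta_k\bigl(\psi(T_k)+T_k\bigr)+\tau(T_k)\,u_k(T_k)^T(x-x_k-T_kz_k).$$
We have $g_k^Tz_k=-\delta_k$ and $u_k(t)^Tz_k=\delta_k$. At $x_k+tz_k$, the function $Q_k$ therefore has the value $f_k+\delta_k\psi(t)$ and the gradient $g_k+\tau(t)u_k(t)$. In particular, $D_k:=Q_k-Q_{k-1}$ vanishes at $x_k$ together with its gradient.

Let $\chi$ be smooth with $\chi=0$ on $(-\infty,t^-/3]$ and $\chi=1$ on $[2t^-/3,\infty)$. Define
$$E_k(x):=\chi(T_k)D_k(x)+\bigl(1-\chi(T_k)\bigr)D_k(x_k+T_kz_k),\qquad F_k:=Q_0+\sum_{j=1}^kE_j\prod_{i=1}^{j-1}\chi(T_i).$$
By parts 2) and 3) of Proposition 4.4, the function $Q_k(x)-f_k-g_k^T(x-x_k)$ and each of its derivatives are bounded on any fixed ball by $\bar q^{\,k}$ times a polynomial in $k$. The same then holds for $D_k$, for $E_k$ and for the $k$-th summand. Hence $(F_k)$ converges in $C^\infty_{\rm loc}$.

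By part 4) of Proposition 4.4 we have $T_j\ge t_j\ge t^-$ on $\mathcal R_k$ for all $j<k$. Near $\mathcal R_k$ the sum thus telescopes to $F_k=Q_{k-1}+E_k$ if $k\ge1$. This function equals $Q_k$ on $\mathcal R_k$, and also near the points of $\mathcal R_k$ with $t\ge t^-$. So 2)–4) hold with $F_k$ in place of $F$.

Finally, $T_{k+1}=0$ on $\mathcal R_k$, because $\ell_{k+1}^Tz_k=0$. The summands with $j\ge k+2$ therefore vanish near $\mathcal R_k$. Near this ray we also have $E_{k+1}=D_{k+1}(x_{k+1}+T_{k+1}z_{k+1})$, which vanishes on $\mathcal R_k$ together with its gradient. This proves 1). ∎

### 4.5 Main result

**Theorem 4.6.** *Let $m\ge2$, let $\mathcal X$ be a real Hilbert space of dimension at least $3m$, and let a standard deterministic line search be given. Then there are $f\in C^\infty(\mathcal X)$ and $x_0\in\mathcal X$ with the following properties.*

1. *The gradient of $f$ is Lipschitz continuous and all level sets are bounded. The function has exactly one stationary point $x^\ast$, near which it is a strongly convex quadratic. There is $\mu>0$ such that $\|\nabla f(x)\|^2\ge2\mu\,(f(x)-f(x^\ast))$ for all $x$.*
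2. *L-BFGS with memory size $m$ and this line search, started at $x_0$, generates an infinite sequence with $y_k^Ts_k>0$ for all $k$. The function $f$ is strictly convex on every ray $\mathcal R_k$.*
3. *$\sum_k\|s_k\|<\infty$ and $\inf_k\|\nabla f(x_k)\|>0$. In particular, $(x_k)$ converges to a nonstationary point.*

*Proof.* We decompose $\mathcal X=\mathbb R^{3m-1}\oplus\mathbb R\oplus\mathcal Y$ orthogonally, with variables $(x,\xi,y)$.

**Part 1: Choice of $\psi$ and $J$.** Those of the constants $\sigma,\eta,\omega$ that the line search does not use are fixed arbitrarily. We have $\psi\ge-4\log2$, and $t^+\to\infty$ as $\bar a\downarrow1$. Choose $\bar a$ such that $\psi(t^+)>-\sigma t^+$. Then $\psi(t)=-\sigma t$ has a unique positive root $t_A$, and $t_A<t^+$. Let
$$t^-:=\min\{1-\eta,\ \omega t_A,\ \rho(t_A)/2\},$$
and fix the strategy of Proposition 4.4.

**Part 2: Coercivity.** There is $R>0$ such that $\|x_k+tz_k\|\le R/2$ for all plays, all $k$ and all $t\in[0,t^+]$. Let $\Theta\ge0$ be smooth, equal to $1$ for $\|x\|\le2R$ and equal to $0$ for $\|x\|\ge3R$. Let $\Phi$ be a smooth convex function that vanishes precisely on $(-\infty,R^2]$ and has derivative $1$ on $[4R^2,\infty)$. Put
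$$\hat f(x):=\Theta(x)F(x)+\Lambda\Phi(\|x\|^2),$$
and define $\hat f_k$ in the same way from $F_k$.

Parametrize $\mathcal R_k$ by arc length. On this ray $F$ has positive second derivative, and its slope is bounded by
$$\sup|\psi'|/\|p_k\|\le\sup|\psi'|\,\|g_k\|.$$
The numbers $f_k$ and $\|g_k\|$ are uniformly bounded. The second derivative of $\Theta F$ on $\mathcal R_k$ is therefore bounded below, uniformly in $k$ and in the play. We can thus fix $\Lambda$ before the game such that $\hat f$ is strictly convex on all rays of all plays. Its minimizer on $\mathcal R_k$ is $x_k+t^+z_k$.

**Part 3: The line search as the opponent.** Suppose that $t_0,\dots,t_{k-1}$ have been determined. We run L-BFGS with the given line search on the smooth coercive function $\hat f_k(x)+\xi^2+\|y\|^2$, starting at the origin. By Lemma 4.5 and induction, this run reproduces $x_0,\dots,x_k$ and $g_0,\dots,g_k$. The line search returns some $\alpha_k$, and we set $t_k:=\alpha_kh_k/\delta_k$.

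We check that $t_k\in J$. An exact line search gives $t_k=t^+$. In the other cases, (2.4) is equivalent to $t_k\le t_A$. Since $\psi''\le1$, both the curvature condition and the second Goldstein condition imply $t_k\ge1-\eta$. Backtracking gives $t_k\ge\min\{h_k/\delta_k,\omega t_A\}$. All earlier $t_j$ are at most $t_A$, so part 5) of Proposition 4.4 gives $h_k/\delta_k\ge\rho(t_A)/2$. Hence $t_k\in J$ in all cases.

This defines an infinite play and its function $\hat f$. The line search sees only values and gradients on the rays. By Lemma 4.5, L-BFGS therefore follows this play on every function that has the value $\hat f$ and the gradient $(\nabla\hat f,0,0)$ on all rays $\mathcal R_k$. For any such function, 2) and 3) hold by Part 2 and Proposition 4.4.

**Part 4: The closure $\mathcal S$ of $\bigcup_k\mathcal R_k$ contains no stationary point of $\hat f$.** On $\mathcal R_k$ the only candidate is $x_k+t^+z_k$. The gradient there is the vector $g_{k+1}$ of the play with $t_k=t^+$, and this vector is nonzero.

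Every other point of $\mathcal S$ lies on a limit of rays $\mathcal R_k$ with $k\to\infty$. Such a limit ray starts at $\lim_kx_k$. Since $1/\|p_k\|\le\|u_k\|\to0$, the function $F$ is constant on it. At its points with $\|x\|\le R$, part 4) of Lemma 4.5 gives $\nabla\hat f=\lim_kg_k\neq0$. For $R<\|x\|\le2R$ the slope of $\hat f$ along the ray is positive, and by convexity it stays positive farther out.

**Part 5: Removing all stationary points but one.** The stationary points of $\hat f$ form a compact set that is disjoint from $\mathcal S$. Let $U\ge0$ be smooth, compactly supported, positive on this set and zero near $\mathcal S$. Let $f_\infty(x)=\Lambda\|x\|^2+\text{const}$ be the quadratic that agrees with $\hat f$ for $\|x\|\ge3R$.

Choose smooth functions $b$ and $\chi_0$ on $\mathbb R$ as follows. We require $b(\xi)=\xi^2+2\xi$ for $|\xi|\ge\frac14$, $b(0)=b'(0)=0$, and $b'(\xi)>0$ for $0<|\xi|\le\frac14$. We require $\chi_0=1$ for $|\xi|\le\frac14$ and $\chi_0=0$ for $|\xi|\ge\frac12$. For large $\Lambda_1$ let
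$$f(x,\xi,y):=f_\infty(x)+\Lambda_1b(\xi)+\chi_0(\xi)\bigl(\hat f(x)-f_\infty(x)+\xi U(x)\bigr)+\|y\|^2 .$$
This function has the values and gradients on the rays that Part 3 requires. We determine its stationary points.

- For $|\xi|\le\frac14$, the derivative $\partial_\xi f=\Lambda_1b'(\xi)+U(x)$ vanishes only if $\xi=0$ and $U(x)=0$. At such points $\nabla_xf=\nabla\hat f\ne0$.
- For $\frac14\le|\xi|\le\frac12$ we have $b'\ge1$, so $\partial_\xi f>0$ if $\Lambda_1$ is large.
- For $|\xi|\ge\frac12$, $f$ is a strongly convex quadratic with minimizer $x^\ast=(0,-1,0)$.

Thus $x^\ast$ is the only stationary point. As a function of $(x,\xi)$, $f$ agrees with one and the same strongly convex quadratic near $(0,-1)$ and outside a compact set. The remaining claims in 1) follow by compactness, and adding $\|y\|^2$ preserves them. ∎

**Corollary 4.7.** *In Theorem 4.6 let $\mathcal X=\mathbb R^{3m}$, and suppose that the line search uses finitely many evaluations of $f$ and $\nabla f$ per iteration. For every $N$ there is a real-analytic function, arbitrarily close to $f$ in the uniform $C^2$ norm, on which L-BFGS has the same first $N$ iterates and gradients.*

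*Proof.* The function $f$ is the sum of a quadratic and a smooth compactly supported function. Convolve the latter with a narrow Gaussian. Then restore the values and gradients at the finitely many points that are evaluated in the first $N$ iterations. This is achieved by adding a combination of finitely many fixed functions of the form polynomial times Gaussian. Its coefficients tend to zero with the width of the convolution kernel. ∎

Sufficiently small $C^2$ perturbations of $f$ have a single stationary point, and their Lipschitz and Polyak–Łojasiewicz constants are uniformly controlled. So even for real-analytic objectives, the number of iterations needed to reach a gradient tolerance cannot be bounded in terms of these constants, the tolerance, the dimension and the initial optimality gap.

**Remark 4.8.**

1) The function $f$ satisfies the hypotheses of the global and linear convergence theorems in [M24]. With Wolfe–Powell or backtracking steps and the parameters prescribed there, the safeguarded method converges linearly to $x^\ast$ from every starting point. Its safeguards must therefore become active when it is started at $x_0$, however small the threshold parameters are.

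2) The function $f$ depends on the line search. The theorem does not cover randomized line searches, or rules like that of [GL97] which may accept steps too short to be standard. It is a statement in exact arithmetic, and we do not claim that the failure is stable under perturbations.

## 5 When limits are stationary

The next result shows that Theorem 4.6 cannot be extended to $m\le1$. The case $m=1$ essentially goes back to Shanno [S78], and we include a short proof.

**Theorem 5.1.** *Let $f$ be continuously differentiable. Let L-BFGS generate a sequence $x_k\to\bar x$ with step sizes that satisfy (2.5). Then $\nabla f(\bar x)=0$ in each of the following cases.*

1. *$m\le1$.*
2. *$\nabla f$ is Lipschitz near $\bar x$ and $(d_k)$ is bounded.*

*Proof.* Suppose that $\nabla f(\bar x)\ne0$. By (2.5) we have $\tau_k\ge1-\eta$. Hence $u_k\to0$ and $\|p_k\|\ge1/\|u_k\|\to\infty$.

**Case 1.** If $m=0$, then $\|p_k\|=1/\|g_k\|$ is bounded, which is a contradiction. If $m=1$, then Lemma 2.1 in iteration $k+1$ has $r=g_k+u_k\to\nabla f(\bar x)$. With $w_k=\gamma_{k+1}\|u_k\|^2$ we obtain
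$$\frac{|c_k|}{h_{k+1}}\le\frac{\|u_k\|\|r\|+\|u_k\|^2|a_k|}{\|r\|^2+\|u_k\|^2a_k^2}\le\frac{3\|u_k\|}{2\|r\|}\to0 .$$
Thus $\|p_{k+1}\|\le1/\|r\|+o(1)\|p_k\|$. So $(p_k)$ is bounded, again a contradiction.

**Case 2.** Let $m\ge1$, let $L$ be the Lipschitz constant, and put $L_k:=\|y_k\|^2/y_k^Ts_k$. The direct form of the BFGS update gives
$$\|H_k^{-1}\|\le\gamma_k^{-1}+\sum_{j\in\mathcal I_k}L_j\le(m+1)\max_{j\in\mathcal I_k}L_j .$$
For large $k$ we have $\|y_k\|^2\le L^2\alpha_k\|s_k\|\|d_k\|$ and $y_k^Ts_k\ge(1-\eta)\alpha_k\|g_k\|^2/\|H_k^{-1}\|$. Therefore $L_k\le o(1)\max_{j\in\mathcal I_k}L_j$, which implies $L_k\to0$. It follows that $\|g_k\|\le\|H_k^{-1}\|\|d_k\|\to0$, a contradiction. ∎

## 6 Conclusion

Classical L-BFGS with at least two stored pairs can converge to a nonstationary point of a smooth function that satisfies the Polyak–Łojasiewicz inequality and has a single stationary point. Such a function exists for every deterministic Wolfe–Powell, Goldstein, backtracking or exact line search. A global convergence guarantee for nonconvex problems therefore requires either a change to the search direction, such as cautious updating, or a step size rule outside these classes.

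With Wolfe–Powell steps this failure needs $m\ge2$ and unbounded search directions, so it can be observed during a run. It remains open whether randomized step sizes prevent it, and whether it can occur for a single real-analytic objective.
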